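\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\H{\mathbb{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of Tran's theorem on complex-driven Loewner hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tran proved that a complex-valued driving function of small $1/2$-H\"older norm produces Loewner hulls which are quasi-arcs, and that these arcs move holomorphically when the function is multiplied by a complex parameter. We give a short proof of both statements, working only with individual solutions of the differential equation. No quasi-conformal theory is used. The proof applies to every norm below $\sqrt2$, where the original constant was $1/3$.
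\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\lambda:[0,1]\to\C$ be continuous. The Loewner equation driven by $\lambda$ is
\begin{equation}\label{e:LE}
\partial_t g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z\in\C .
\end{equation}
Put $T_z=\infty$ if the solution exists on all of $[0,1]$. Otherwise let $[0,T_z)$ be its maximal interval of existence, with $T_{\lambda(0)}=0$. The hull at time $t\in[0,1]$ is
$$L_t=\{z\in\C: T_z\le t\}.$$

For real-valued $\lambda$ one usually looks only at $K_t=L_t\cap\H$, where $\H$ is the upper half-plane. Then $g_t$ maps $\H\setminus K_t$ conformally onto $\H$ \cite[Chapter 4]{L}, and $\lambda$ is said to generate a curve $\gamma$ if $\H\setminus K_t$ is the unbounded component of $\H\setminus\gamma[0,t]$ for all $t$. By the work of Marshall and Rohde \cite{MR} and Lind \cite{Lind}, a real-valued $\lambda$ generates a quasi-arc as soon as
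$$\|\lambda\|_{1/2}:=\sup_{s\ne t}\frac{|\lambda(t)-\lambda(s)|}{|t-s|^{1/2}}$$
is less than $4$. Here a quasi-arc is a continuous injective map $\gamma$ on a compact interval for which there is a constant $C$ with
\begin{equation}\label{e:qa}
\diam\gamma[s,t]\le C\,|\gamma(t)-\gamma(s)|\qquad\text{for all } s<t .
\end{equation}
Rohde, Tran and Zinsmeister \cite{RTZ} later gave an elementary proof that such a $\lambda$ generates a simple curve.

Complex-valued driving functions were considered by Rohde and Schramm in unpublished work, and then by Tran \cite{T}. For later developments see \cite{LU,GP,B}. The two theorems below are the main results of \cite{T}, where they are stated for sufficiently small norm and $1/3$ is given as an admissible bound. Our purpose is to prove them more simply. The larger constant comes out of the argument at no extra cost.

\begin{thm}\label{t:hull}
Let $\lambda:[0,1]\to\C$ satisfy $\|\lambda\|_{1/2}<\sqrt2$. Then the limits
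\begin{equation}\label{e:tips}
\gamma(\pm t)=\lim_{y\to0^+}g_t^{-1}(\lambda(t)\pm iy),\qquad t\in[0,1],
\end{equation}
exist and define a quasi-arc $\gamma:[-1,1]\to\C$, and $L_t=\gamma[-t,t]$ for all $t\in[0,1]$. The constant in \eqref{e:qa} depends only on $\|\lambda\|_{1/2}$.
\end{thm}

\begin{thm}\label{t:motion}
Let $\lambda:[0,1]\to\C$ satisfy $\|\lambda\|_{1/2}<\sqrt2$. There are curves $\gamma^{(\alpha)}:[-1,1]\to\C$, indexed by $\alpha$ in the unit disk $\D$, such that
\begin{enumerate}[(i)]
\item $\alpha\mapsto\gamma^{(\alpha)}(t)$ is holomorphic for each $t$;
\item $t\mapsto\gamma^{(\alpha)}(t)$ is injective for each $\alpha$;
\item $\gamma^{(0)}(\pm t)=\pm2i\sqrt t$ for $t\in[0,1]$;
\item for each $\alpha$, the curve $\gamma^{(\alpha)}$ is given by \eqref{e:tips} for the driving function $\alpha\lambda$, whose hulls are the sets $\gamma^{(\alpha)}[-t,t]$. If $\alpha\lambda$ is real-valued, it generates $\gamma^{(\alpha)}|_{[0,1]}$ in the classical sense.
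\end{enumerate}
\end{thm}

Properties (i)--(iii) say that $(\alpha,\pm2i\sqrt t)\mapsto\gamma^{(\alpha)}(\pm t)$ is a holomorphic motion of the segment $[-2i,2i]$. By (iv) and Theorem \ref{t:hull}, every $\gamma^{(\alpha)}$ is a quasi-arc.

\begin{remark}
We do not claim that $\sqrt2$ is optimal. Lind and Utley \cite{LU} showed that the best constant in Theorem \ref{t:hull} is below $3.723$, and Brummet \cite{B} lowered this upper bound to $3.552$.
\end{remark}

The only earlier proof we know is the one in \cite{T}. It controls the backward equation by a Gronwall-type comparison in several cones of suitably related angles. Injectivity of $\gamma$ then comes from the boundary behavior of conformal maps. Continuity and the quasi-arc property come from the theorems on holomorphic motions of Ma\~n\'e, Sad and Sullivan \cite{MSS} and S\l odkowski \cite{Slod}. Finally, $L_t$ is identified with the curve through the dual hulls and a topological argument about cut-points.

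We ask instead which solutions of \eqref{e:LE} run into the driving function at a given time $t$. The key observation is that, for fixed $s$, the real part of $(g_t(z)-\lambda(s))^2$ increases with $t$ at rate at least $2$ as long as $g_t(z)$ is farther from $\lambda(s)$ than $\lambda(t)$ is. This forces a solution that runs into $\lambda$ to stay in a right-angled cone above $\lambda$ or in one below it. Two solutions in the same cone move apart, so at most one arrives from above at time $t$, and at most one from below. The same observation, read backward in time, shows that both exist. Their starting points are $\gamma(t)$ and $\gamma(-t)$, so $L_t=\gamma[-t,t]$ holds by construction. The inequality \eqref{e:qa} follows by differentiating a ratio formed from three such solutions. The general tools needed are basic ODE theory and the theorems of Arzel\`a--Ascoli and Montel.

Several ingredients are borrowed. From \cite{T}, which builds on \cite{RTZ}, we take the use of cones, the fact that the backward flow contracts in the right-angled cone, and the way holomorphic dependence is passed to the limit. The symmetry between the two parts of Lemma \ref{l:key} is the duality of Rohde and Schramm described in \cite{T}. Shekhar, Tran and Wang \cite{STW} obtained the tip as the unique solution of the backward equation started at the singularity, for a class of real driving functions of finite variation. They also use squaring, compactness, and the identity \eqref{e:diff} below. They square $g_t(z)-\lambda(t)$, which leads to integrals against $d\lambda$. Freezing $\lambda$ at one time before squaring, as we do, avoids such integrals.

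Section \ref{s:lemma} contains the basic estimate. In Section \ref{s:captured} we construct $\gamma$, identify the hulls and prove Theorem \ref{t:motion}. In Section \ref{s:quasi} we verify \eqref{e:qa} and finish the proof of Theorem \ref{t:hull}.

\section{A lemma}\label{s:lemma}

From now on $\|\lambda\|_{1/2}\le\sigma<\sqrt2$, and
$$c=\sqrt2-\sigma,\qquad M=\sigma+4/c .$$
A \emph{trajectory} is a solution $G$ of $G'=2/(G-\lambda)$ on a subinterval of $[0,1]$. In particular $G\neq\lambda$ on that interval. Through each $(s,z)$ with $z\ne\lambda(s)$ there is a unique maximal trajectory, and its domain is relatively open in $[0,1]$. We recall the usual continuation principle: if an endpoint $\tau$ of this domain does not belong to it, then
\begin{equation}\label{e:end}
G(t)\to\lambda(\tau)\quad\text{as } t\to\tau .
\end{equation}
Indeed, $\lambda$ is uniformly continuous, and $|G'|\le4/\delta$ while $|G-\lambda|\ge\delta/2$. So if $|G(t)-\lambda(t)|\ge\delta$, then $G$ is defined at all times of $[0,1]$ within some $\varepsilon(\delta)>0$ of $t$.

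\begin{lemma}\label{l:key}
Let $G$ be a maximal trajectory defined at time $s$, and put $W(t)=G(t)-\lambda(s)$.
\begin{enumerate}[(i)]
\item If $\re(W(s)^2)\ge0$, then $G$ is defined on $[s,1]$, and $\re(W(t)^2)\ge2(t-s)$ there.
\item If $\re(W(s)^2)\le0$, then $G$ is defined on $[0,s]$, and $\re(W(t)^2)\le-2(s-t)$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=G-\lambda$, so that $(W^2)'=4W/A$. Since $2\re(W\overline A)=|A|^2+|W|^2-|W-A|^2$,
\begin{equation}\label{e:key}
\frac{d}{dt}\re(W(t)^2)=2+2\,\frac{|W(t)|^2-|\lambda(t)-\lambda(s)|^2}{|A(t)|^2}.
\end{equation}
This is at least $2$ whenever
\begin{equation}\label{e:far}
|W(t)|>\sigma\sqrt{|t-s|},
\end{equation}
and \eqref{e:far} holds at $t=s$.

For (i), let $I\subset[s,1]$ be the largest interval containing $s$ on which $G$ is defined and \eqref{e:far} holds. Integrating \eqref{e:key} gives $\re(W(t)^2)\ge2(t-s)$ on $I$. Hence
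$$|W(t)|\ge\sqrt{2|t-s|}\quad\text{and}\quad|A(t)|\ge c\sqrt{|t-s|}\qquad\text{for } t\in I.$$
If $I\ne[s,1]$, then $I=[s,\tau)$ with $s<\tau\le1$. By the second bound and \eqref{e:end}, $G$ is defined at $\tau$. By the first bound and continuity, \eqref{e:far} holds at $\tau$. Thus $\tau\in I$, a contradiction.

For (ii), take the corresponding interval $I\subset[0,s]$. Integrating \eqref{e:key} from $t$ to $s$ gives $\re(W(t)^2)\le-2(s-t)$ on $I$. The same two bounds follow, and they show in the same way that $I=[0,s]$.
\end{proof}

\section{Trajectories captured by the driving function}\label{s:captured}

Let $t\in(0,1]$. A trajectory $G$ on $[0,t)$ is \emph{captured at time $t$} if $G(s)\to\lambda(t)$ as $s\uparrow t$. We then extend it continuously by $G(t)=\lambda(t)$. We call it \emph{upper} if $\im(G-\lambda)>0$ on $[0,t)$, and \emph{lower} if $\im(G-\lambda)<0$ there. The substitution $(G,\lambda)\mapsto(-G,-\lambda)$ exchanges the two kinds, so each statement about upper trajectories has a counterpart for lower ones. We proceed in three steps.
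\begin{enumerate}[(i)]
\item Every captured trajectory is upper or lower, and at most one of each kind is captured at a given time.
\item One of each kind is captured at every time.
\item Their starting points form a simple curve which traces out the hulls.
\end{enumerate}
These steps occupy Sections \ref{s:unique}--\ref{s:curve}. Theorem \ref{t:motion} is deduced in Section \ref{s:motion}.

\subsection{Uniqueness}\label{s:unique}

Any two trajectories $G$ and $H$ satisfy
\begin{equation}\label{e:diff}
(G-H)'=\frac{-2\,(G-H)}{(G-\lambda)(H-\lambda)} .
\end{equation}

\begin{lemma}\label{l:unique}
Every captured trajectory is upper or lower. If $G$ and $H$ are upper trajectories captured at times $s\le t$, then $|G-H|$ is non-decreasing on $[0,s]$. If moreover $s=t$, then $G=H$.
\end{lemma}

\begin{proof}
A captured trajectory $G$ does not extend to a trajectory on $[0,1]$. So Lemma \ref{l:key}(i) gives $\re((G-\lambda)^2)<0$ at all times before capture. By continuity, $G-\lambda$ stays either in the cone
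$$\cC=\{z:|\re z|<\im z\}$$
or in $-\cC$. This is the first claim.

A product of two points of $\cC$ has argument in $(\pi/2,3\pi/2)$. So if $G$ and $H$ are both upper, \eqref{e:diff} gives
$$\big(|G-H|^2\big)'=-4\,|G-H|^2\,\re\frac{1}{(G-\lambda)(H-\lambda)}\ge0\qquad\text{on }[0,s).$$
If $s=t$, then $|G-H|$ vanishes at time $s$, and hence on all of $[0,s]$.
\end{proof}

\subsection{Existence}\label{s:exist}

Fix $t\in(0,1]$. For $y>0$, let $H_y$ be the maximal trajectory with $H_y(t)=\lambda(t)+iy$. By Lemma \ref{l:key}(ii) it is defined on $[0,t]$, so $H_y(0)=g_t^{-1}(\lambda(t)+iy)$.

\begin{lemma}\label{l:exist}
As $y\to0^+$, the functions $H_y$ converge uniformly on $[0,t]$ to an upper trajectory $G_t$ captured at time $t$. For $s\in[0,t]$,
\begin{equation}\label{e:size}
c\sqrt{t-s}\le\im\big(G_t(s)-\lambda(s)\big)\le|G_t(s)-\lambda(s)|\le M\sqrt{t-s}.
\end{equation}
\end{lemma}

\begin{proof}
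Put $W=H_y-\lambda(t)$. Lemma \ref{l:key}(ii) gives $(\im W(s))^2\ge-\re(W(s)^2)\ge2(t-s)$. Since $\im W(t)=y>0$, continuity gives $\im W(s)\ge\sqrt{2(t-s)}$, and so
\begin{equation}\label{e:low}
\im\big(H_y(s)-\lambda(s)\big)\ge c\sqrt{t-s},\qquad s\in[0,t].
\end{equation}
Hence $|H_y'(s)|\le2/(c\sqrt{t-s})$. This bound is integrable and independent of $y$. Therefore the $H_y$ are equicontinuous on $[0,t]$, and
\begin{equation}\label{e:up}
|H_y(s)-\lambda(t)|\le y+\frac4c\sqrt{t-s}.
\end{equation}
By the Arzel\`a--Ascoli theorem, every sequence $y_n\to0^+$ has a subsequence along which $H_y$ converges uniformly. By \eqref{e:low} and \eqref{e:up}, the limit satisfies \eqref{e:size}. By \eqref{e:low} we may pass to the limit in the differential equation on compact subsets of $[0,t)$. So the limit is an upper trajectory captured at time $t$. Lemma \ref{l:unique} says that there is only one, and so the whole family converges.
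\end{proof}

\subsection{The curve $\gamma$ and the hulls}\label{s:curve}

For $t\in(0,1]$, let $G_{-t}$ be the lower trajectory captured at time $t$. Put also $G_0(0)=\lambda(0)$, and define
$$\gamma(t)=G_t(0),\qquad t\in[-1,1].$$
Formula \eqref{e:tips} holds by Lemma \ref{l:exist}. By \eqref{e:end}, $T_z=t\in(0,1]$ exactly when $s\mapsto g_s(z)$ is captured at time $t$. So Lemmas \ref{l:unique} and \ref{l:exist} give
$$\{z:T_z=t\}=\{\gamma(t),\gamma(-t)\},$$
and this is also true for $t=0$. Taking unions,
\begin{equation}\label{e:hull}
L_t=\gamma[-t,t],\qquad t\in[0,1].
\end{equation}

The map $\gamma$ is injective, because $T_{\gamma(t)}=|t|$ and $\im\gamma(-t)<\im\lambda(0)<\im\gamma(t)$ for $t>0$. Lemma \ref{l:unique} and \eqref{e:size} also give
\begin{equation}\label{e:close}
|G_t(v)-G_s(v)|\le|G_t(s)-\lambda(s)|\le M\sqrt{t-s},\qquad 0\le v\le s\le t\le1 .
\end{equation}
Taking $v=0$ shows that $\gamma$ is continuous on $[0,1]$. By symmetry it is continuous on $[-1,0]$.

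\subsection{Proof of Theorem \ref{t:motion}}\label{s:motion}

For $\alpha\in\D$ we have $\|\alpha\lambda\|_{1/2}\le\sigma$. Let $\gamma^{(\alpha)}$ and $H_y^{(\alpha)}$ be the objects constructed above for $\alpha\lambda$. Part (ii) and the first sentence of (iv) were proved in Section \ref{s:curve}. If $\alpha\lambda$ is real-valued, then $\gamma^{(\alpha)}(t)\in\H$ exactly when $t>0$. So by \eqref{e:hull}, $\H\setminus\gamma^{(\alpha)}[0,t]$ is the unbounded domain $\H\setminus K_t$, which gives the rest of (iv). For $\alpha=0$ the captured trajectories are $s\mapsto\pm2i\sqrt{t-s}$, which gives (iii).

Part (i) is clear for $t=0$, and by symmetry we may assume $t>0$. The equation and the initial value defining $H_y^{(\alpha)}$ are holomorphic in $\alpha$, and the solution exists on $[0,t]$ for every $\alpha\in\D$. By holomorphic dependence on parameters \cite[Chapter 1, Section 8]{CL}, $\alpha\mapsto H_y^{(\alpha)}(0)$ is holomorphic in $\D$. For $y\le1$ these functions are uniformly bounded, by \eqref{e:up}. By Montel's theorem, their pointwise limit $\gamma^{(\alpha)}(t)$ is holomorphic. \qed

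\section{The quasi-arc property}\label{s:quasi}

\subsection{A three-point estimate}

\begin{lemma}\label{l:three}
Let $N=(M/c)\exp(2\pi M/c^3)$. For $0\le s<r<t\le1$,
$$|\gamma(t)-\gamma(r)|\le N\,|\gamma(t)-\gamma(s)| .$$
\end{lemma}

\begin{proof}
Distinct trajectories do not meet, and $G_t(s)\ne\lambda(s)=G_s(s)$. So
$$\rho=\frac{G_t-G_r}{G_t-G_s}$$
is continuous and has no zeros on $[0,s]$. We must show that $|\rho(0)|\le N$. By \eqref{e:close} and \eqref{e:size},
$$|\rho(s)|\le\frac{M\sqrt{t-r}}{c\sqrt{t-s}}\le\frac Mc .$$
On $[0,s)$, the identity \eqref{e:diff} gives
$$\frac{\rho'}{\rho}=\frac{2}{G_t-\lambda}\left(\frac1{G_s-\lambda}-\frac1{G_r-\lambda}\right)=\frac{2\,(G_r-G_s)}{(G_s-\lambda)(G_r-\lambda)(G_t-\lambda)} .$$
At time $v$, the last numerator has modulus at most $2M\sqrt{r-s}$, by \eqref{e:close}. The denominator has modulus at least $c^3\sqrt{s-v}\,(r-v)$, by \eqref{e:size} and $t>r$. Substituting $x=(s-v)/(r-s)$, we obtain
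\[
\log\frac{|\rho(0)|}{|\rho(s)|}\le\frac{2M}{c^3}\int_0^s\frac{\sqrt{r-s}\;dv}{\sqrt{s-v}\,(r-v)}\le\frac{2M}{c^3}\int_0^\infty\frac{dx}{\sqrt x\,(1+x)}=\frac{2\pi M}{c^3}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:hull}}

Take $\sigma=\|\lambda\|_{1/2}$. By Section \ref{s:curve}, $\gamma$ is continuous and injective, and it satisfies \eqref{e:tips} and \eqref{e:hull}. It remains to check \eqref{e:qa} for $-1\le s<t\le1$.

If $s\ge0$, Lemma \ref{l:three} places $\gamma[s,t]$ in the closed disk of radius $N|\gamma(t)-\gamma(s)|$ about $\gamma(t)$. So \eqref{e:qa} holds with $C=2N$. The case $t\le0$ is symmetric.

If $s<0<t$, let $m=\max(|s|,t)$. We use \eqref{e:size} and its counterpart for lower trajectories, both at time $0$. They show that $\gamma[s,t]$ lies within distance $M\sqrt m$ of $\lambda(0)$, and that
$$|\gamma(t)-\gamma(s)|\ge\im\big(\gamma(t)-\gamma(s)\big)\ge c\sqrt t+c\sqrt{|s|}\ge c\sqrt m .$$
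So \eqref{e:qa} holds in this case with the constant $2M/c\le2N$. \qed

\end{document}
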